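\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\begin{document}

\title{Casimir-Lifshitz force out of thermal equilibrium: universal asymptotics for plates of finite thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the large distance force between a dielectric slab and a second slab or a substrate, when the two bodies and the environment have different temperatures. The distance dependent pressure decays as $1/l^3$, more slowly than at equilibrium, and its amplitude is obtained explicitly. For bodies at a common temperature $T$ in an environment at $T_3$ it is a repulsion $\zeta(3)k_B(T-T_3)/6\pi l^3$, whatever the permittivities, thicknesses and relaxation times. For half-spaces M.~Antezza \emph{et al.}, Phys. Rev. Lett. {\bf 97}, 223203 (2006), found an attraction proportional to the square root of the density of a rarefied body. For a transparent body of any finite thickness this law is ultimately replaced by a repulsion which does not depend on the density at all. We also obtain two cross-over functions and a material independent bound on the evanescent pressure.
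\end{abstract}

\maketitle

According to Lifshitz theory \cite{Lifshitz}, two bodies separated by more than the thermal wavelength $\lambda_T=\hbar c/k_BT$ interact mainly through the thermal fluctuations of the electromagnetic field. At equilibrium the contributions of propagating waves (PW) and evanescent waves (EW) cancel to a large extent. A temperature difference spoils the cancellation and can change the asymptotic law. This was predicted for an atom near a surface \cite{APS05} and observed with a Bose-Einstein condensate \cite{JILA}.

The corresponding laws for two dielectric half-spaces were found by Antezza, Pitaevskii, Stringari and Svetovoy \cite{APSS06,APSS08}. If body 1 is at temperature $T$, and body 2 is cold and rarefied, their pressure at the largest separations $l$ is
\begin{equation}
P=\frac{k_BT\,C}{l^3}\,\frac{\varepsilon_{10}+1}{\sqrt{\varepsilon_{10}-1}}\,\sqrt{\varepsilon_{20}-1},\qquad C\approx3.83\cdot10^{-2}.
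\label{old}
\end{equation}
Here $\varepsilon_{m0}$ are the static permittivities, and a positive pressure means attraction. The square root of the density makes the force non-additive. The derivation assumes that the bodies are thicker than the penetration depth of the radiation. However, the relevant frequencies decrease as $1/l$, and the penetration depth of an insulator at these frequencies grows as $l^2$. A given plate therefore always violates the assumption when $l$ is large enough.

Finite thickness has been considered in several later works. In \cite{APSS06,APSS08} a slab is either opaque or treated by an expansion in its density. The scattering theory of \cite{Bimonte09,MA11,Kruger} gives exact integral formulas for arbitrary bodies. By evaluating them numerically, Messina and Antezza found that two slabs in a cold environment repel beyond a few microns \cite{MA11}. Other studies concern resonant layers on substrates \cite{BEKK}, the thickness dependence in a one-dimensional model \cite{Rubio}, metallic plates \cite{Ingold}, and the control of the force from outside the cavity \cite{Iizuka}. A bound on the distance independent pressure was given recently in \cite{Khodja}. To our knowledge the law which takes the place of (\ref{old}) for plates of finite thickness has not been determined.

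In this Letter we determine it, and answer two questions: a) what is the limit of $l^3P$ for plates of fixed thickness and three arbitrary temperatures? b) How does this limit depend on the density of a rarefied plate?

Body 2 is a homogeneous slab of thickness $d_2$. Body 1 is either a slab of thickness $d_1$ or a half-space. Both are laterally infinite and are kept at temperatures $T_1$ and $T_2$, while the radiation arriving from outside has temperature $T_3$. The materials are nonmagnetic insulators. Their dielectric functions do not depend on temperature, obey the Kramers-Kronig relations, are smooth on the real axis \cite{regularity}, and have $\im\varepsilon_m>0$ for $\omega>0$. At low frequency
\begin{equation}
\varepsilon_m(\omega)-1=\chi_m\left[1+i\omega\tau_m+O(\omega^2)\right],\qquad \chi_m=\varepsilon_{m0}-1>0,\quad\tau_m\geq0 .
\label{eps}
\end{equation}
Damped oscillators give $\tau_m>0$. We call a slab \emph{transparent} if $\tau_m=0$. For two slabs we require $\tau_1+\tau_2>0$.

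Sources in different bodies are uncorrelated. The $l$-dependent part of the pressure, which is all we consider, can thus be written as \cite{MA11,Kruger}
\begin{equation}
P=P^{\rm eq}(T_3,l)+\sum_{m=1,2}\left[P_m(T_m,l)-P_m(T_3,l)\right],
\label{split}
\end{equation}
where $P_m(T,l)$ is produced by the thermal sources of body $m$. The Lifshitz pressure $P^{\rm eq}$ is $O(l^{-4})$, because the static reflection amplitude of a slab vanishes linearly with the wave vector.

Let $k=\omega/c$, and let $q$ be the normal component of the wave vector in the gap, with $q=i\kappa$ for EW. For each polarization $\mu=s,p$ (the index is usually omitted), $r_m$ and $t_m$ are the reflection and transmission amplitudes, and $a_m=1-|r_m|^2-|t_m|^2$ is the absorptance. For a half-space $t_1=0$. The stress in the gap is $P_m=P_m^{\rm EW}+P_m^{\rm PW}$, with \cite{APSS06,MA11}
\begin{eqnarray}
P_m^{\rm EW}&=&\frac{1}{\pi^2}\sum_\mu\int_0^\infty\!\dd\kappa\,\kappa^2\int_0^\infty\!\frac{\dd\omega}{\omega}\,\Theta(\omega)\,\frac{E\;\im r_m\,\re r_{\bar m}}{|D|^2},
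\label{EW}\\
P_m^{\rm PW}&=&-\frac{1}{\pi^2}\sum_\mu\int_0^\infty\!\frac{\dd\omega}{\omega}\,\Theta(\omega)\int_0^k\!\dd q\,q^2\,w_m\,\re F,\qquad
w_m=\frac{a_m(1+|r_{\bar m}|^2)}{2(1-|R|^2)} .
\label{PW}
\end{eqnarray}
Here $\bar m$ denotes the other body, $\Theta=\hbar\omega/(e^{\hbar\omega/k_BT}-1)$, and
\begin{equation*}
R=r_1r_2,\qquad D=1-Re^{2iql},\qquad F=Re^{2iql}/D,\qquad E=e^{-2\kappa l}.
\end{equation*}
The constant part has been removed from (\ref{PW}) by means of $|D|^{-2}=(1+2\re F)/(1-|R|^2)$. A slab also feels an $l$-dependent stress on its outer face. We show below that this is $o(l^{-3})$, so that our results apply to the force on either body.

At large distance each body enters only through a length $A_m$ and a dimensionless loss parameter $g_m$:
\begin{equation}
\begin{array}{llll}
\mbox{slab:}& A_m^s=\chi_md_m/2,\quad& A_m^p=A_m^s/\varepsilon_{m0},\quad& g_m^s=g_m^p=2c\tau_m/(\chi_md_m);\\[3pt]
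\mbox{half-space:}\quad& A_1^s=A_1^p=\infty,& g_1^s=2/\sqrt{\chi_1},& g_1^p=\varepsilon_{10}\,g_1^s .
\end{array}
\label{param}
\end{equation}
Our main result is that, for $l\to\infty$ and uniformly for $T$ in any bounded interval,
\begin{equation}
P_m(T,l)=\frac{1}{l^3}\sum_\mu\left(U_m+V_m\right)+o\!\left(\frac{k_BT}{l^3}\right).
\label{main}
\end{equation}
The EW contribution is
\begin{equation}
U_m=\frac{1}{16\pi}\int\frac{\dd y}{y}\;\frac{g_mx_{\bar m}\ln^2(x_1x_2)}{|g_1x_2+g_2x_1|}\;\Theta(ck_y),\qquad
x_m=\frac{y}{A_m}-1,\quad k_y^2=-\frac{\ln(x_1x_2)}{2ly},
\label{U}
\end{equation}
where the integral runs over the $y>0$ for which $0<x_1x_2<1$. The PW contribution is
\begin{equation}
V_m=\frac{1}{\pi^2}\frac{g_m}{g_1+g_2}\int_0^\infty\frac{\dd k}{k}\,\Theta(ck)\,J(q_*l),\qquad
q_*=\frac{2(g_1+g_2)}{A_1^{-2}+A_2^{-2}}\,k^3,\qquad
J(b)=\int_0^\infty\!\frac{b\,\xi^3\,\dd\xi}{(\xi^2+b^2)(e^{2\xi}-1)} .
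\label{V}
\end{equation}

At fixed temperature the frequencies in both integrals tend to zero as $l\to\infty$, and $\Theta\to k_BT$ by dominated convergence. We have $\int_0^\infty J(b)\,\dd b/b=\pi\zeta(3)/8$ and $\dd k/k=\dd q_*/3q_*$. Equation (\ref{split}) then gives
\begin{equation}
\lim_{l\to\infty}l^3P=\sum_{m=1,2}C_m\,k_B(T_m-T_3),\qquad
C_m=\sum_\mu\left[\frac{\zeta(3)}{24\pi}\frac{g_m}{g_1+g_2}+\frac{1}{16\pi}\int\frac{\dd y}{y}\,\frac{g_mx_{\bar m}\ln^2(x_1x_2)}{|g_1x_2+g_2x_1|}\right].
\label{Cm}
\end{equation}

The two amplitudes obey a sum rule. In $C_1+C_2$ the fraction under the integral reduces to the common sign of $x_1$ and $x_2$. Take $A_1\geq A_2$. The sign is negative for $0<y<A_2$ and positive for $A_1<y<A_1+A_2$. The map $y\to A_1+A_2-y$ exchanges these intervals and preserves $X=x_1x_2=1-y(A_1+A_2-y)/A_1A_2$. The integral is therefore
\begin{equation*}
-\int_0^{A_2}\dd y\left(\frac1y-\frac{1}{A_1+A_2-y}\right)\ln^2X=-\int_0^1\frac{\ln^2X}{1-X}\,\dd X=-2\zeta(3),
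\end{equation*}
and the same value is found for $A_1=\infty$. Adding the two polarizations, we get $C_1+C_2=-\zeta(3)/4\pi+\zeta(3)/12\pi=-\zeta(3)/6\pi$. For $T_1=T_2=T$ the pressure is thus \emph{universal}:
\begin{equation}
P\simeq-\frac{\zeta(3)}{6\pi}\,\frac{k_B(T-T_3)}{l^3}.
\label{universal}
\end{equation}
It contains no property of the bodies, and it decays more slowly than the equilibrium pressure. For identical slabs at different temperatures $C_1=C_2$, and (\ref{universal}) holds with $T=(T_1+T_2)/2$.

The two terms have a simple origin. A slab, however thin, guides waves whose decay constant in vacuum is $\kappa\simeq Ak^2$. Those with $k\sim(Al)^{-1/2}$ reach across the gap and exert a force, as guided waves are known to do \cite{guided}. They are decoupled from the environment and take the temperature of the bodies, however weak the absorption. They produce the term $-\zeta(3)/4\pi$. At equilibrium this term is compensated by grazing PW, as it is for half-spaces \cite{APSS08}. Here the grazing waves with $q\gg q_*$ leak through the slab and take the temperature $T_3$. Only those with $q\ll q_*$ belong to the bodies, and since $q_*\propto k^3$ they restore one third of the compensation.

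We now derive (\ref{main}). Lengths are measured in units of $d_2$, and $\lesssim$ denotes an inequality up to a constant independent of $l$ and $T$. Put $\eta=1$ for $s$ waves and $\eta=\varepsilon$ for $p$ waves. Define $\tilde q=\sqrt{(\varepsilon-1)k^2+q^2}/\eta$, $\theta=\eta\tilde qd$, $u=q/k$ and $v=q/k^2$. The usual amplitudes of a slab are
\begin{equation}
\frac1r=-1-ivH,\qquad\frac tr=-iv\tilde H,\qquad
H=\frac{2k^2(\tilde q\cot\theta-iq)}{\tilde q^2-q^2},\qquad
\tilde H=\frac{2k^2\tilde q}{(\tilde q^2-q^2)\sin\theta}.
\label{slab}
\end{equation}
For a half-space one sets $\cot\theta=-i$ and $\tilde H=0$. Both $H$ and $\tilde H$ are smooth functions of $(u,k)$ near the origin, and (\ref{eps}) gives
\begin{equation}
H_m=A_m^{-1}-ig_mk+O(k^2+|u|^2),\qquad\tilde H_m=A_m^{-1}+O(k+|u|^2).
\label{H}
\end{equation}
For real $u$ they are real at $k=0$, and $|H|^2-|\tilde H|^2=O(k^2)$.

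We begin with the EW. The difficulty is that (\ref{EW}) contains arbitrarily narrow resonances. We control them by a dispersion relation in $\omega^2$ at fixed $\kappa$. Let $\psi(z)$ be the field component normal to the plane of incidence, decaying for $z\to\infty$, with the face of the body at $z=0$. Multiplying the wave equation by $\psi^*$ and integrating gives
\begin{equation}
r=\frac{\kappa-Y}{\kappa+Y},\qquad
Y|\psi(0)|^2=\int_0^\infty\frac{\dd z}{\eta}\left\{|\psi'|^2+\left[\kappa^2-(\varepsilon-1)k^2\right]|\psi|^2\right\}.
\label{Y}
\end{equation}
By the Kramers-Kronig relations, $\varepsilon-1$ and $1-1/\varepsilon$ are positive superpositions of terms $1/(\omega'^2-\omega^2)$. For $\im\omega^2>0$ it follows that $\im(1/\eta)\leq0$ and $\im[k^2(\varepsilon-1)/\eta]>0$, so that $\im Y<0$ and $\im r>0$. For $\omega^2\leq0$ one has $Y>0$ and $-1<r<1$. In particular $D$ does not vanish in either region.

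The function $W=(r_1+r_2)/D$ is therefore analytic in $\omega^2$ off the positive axis. It satisfies $|W|\leq2/(1-E)$ on the negative axis, and
\begin{equation}
\im W=\sum_m\frac{(1+E|r_{\bar m}|^2)\,\im r_m}{|D|^2}\;\geq\;\frac{2}{\sqrt E}\sum_m\frac{E\,|r_{\bar m}|\,\im r_m}{|D|^2}.
\label{ImW}
\end{equation}
Such a function has the Stieltjes representation $W=W(i\infty)+\int\dd\rho(\omega')/(\omega'^2-\omega^2)$, with $\dd\rho\geq(2/\pi)\,\omega'\,\im W\,\dd\omega'$. Hence, for every $\Omega\geq0$,
\begin{equation}
\frac2\pi\int_0^\infty\frac{\omega\,\im W}{\omega^2+\Omega^2}\,\dd\omega\;\leq\;W(i\Omega)+\frac{2}{1-E}.
\label{sumrule}
\end{equation}
Set $\Omega=0$, note that $W(0)=0$ for $s$ waves, and use $\Theta\leq k_BT$. Equations (\ref{EW}), (\ref{ImW}) and (\ref{sumrule}) yield
\begin{equation}
|P_1^{\rm EW}(T_1)|+|P_2^{\rm EW}(T_2)|\leq\frac{3k_BT_{\max}}{4\pi}\int_0^\infty\frac{\kappa^2\,\dd\kappa}{\sinh\kappa l}=\frac{21\,\zeta(3)}{8\pi}\,\frac{k_BT_{\max}}{l^3},
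\label{bound}
\end{equation}
with $T_{\max}=\max(T_1,T_2)$. This bound holds at \emph{all} distances, and limits the resonant enhancement studied in \cite{BEKK}. Related uses of passivity and of sum rules are found in \cite{bounds}.

The integrand of (\ref{bound}) is a dominating function for the integral over $\kappa l$. It is therefore enough to find the limit of the frequency integral in (\ref{EW}) for $\kappa\to0$ at fixed $E$. We introduce $y=\kappa/k^2$ and a large number $M$, and distinguish three ranges.

For $y<1/M$, that is for $\omega>\Omega=c\sqrt{M\kappa}$, we use (\ref{sumrule}). At the frequency $i\Omega$, Eq.~(\ref{slab}) gives $1/r_m\to-1-1/(MA_m)$. The right side of (\ref{sumrule}) is then $O(1/M)$, and so is $\int_\Omega^\infty\im W\,\dd\omega/\omega$. By (\ref{ImW}) this range contributes $O(k_BT/M)$.

For $y>M$, Eq.~(\ref{slab}) gives $|r_2|\lesssim1/M+\kappa$ and $|r_1|\lesssim1$, so that $|D|>1/2$. It also gives $\im r_2\lesssim\im\varepsilon_2\lesssim k$, since here $r_2$ is a bounded analytic function of $\varepsilon_2$, real for real $\varepsilon_2$. The fraction in (\ref{EW}) is at most $|r_2|\,\im W$ for $m=1$, and is $O(k)$ for $m=2$. This range contributes $k_BT\,O(1/M+\sqrt\kappa)$.

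For $1/M<y<M$, both $k$ and $|u|$ are of order $\sqrt\kappa$, and (\ref{H}) gives $1/r_m=x_m-iyg_mk+O(k^2)$. Then
\begin{equation}
\frac{\im r_m\,\re r_{\bar m}}{|D|^2}=\frac{ykg_mx_{\bar m}+O(k^2)}{\left|x_1x_2-E-iyk(g_1x_2+g_2x_1)+O(k^2)\right|^2}\;\longrightarrow\;\frac{\pi g_mx_{\bar m}}{|g_1x_2+g_2x_1|}\,\delta(x_1x_2-E).
\label{delta}
\end{equation}
The Lorentzian limit is legitimate because the zeros of $x_1x_2-E$ in $y$ are simple. At these zeros $x_1$ and $x_2$ have the same sign, so $g_1x_2+g_2x_1\neq0$. The limit is uniform in $T$, since $\Theta/k_BT$ and its derivative with respect to $\ln\omega$ are bounded independently of $T$. We now let $M\to\infty$, use $|\dd\omega/\omega|=\dd y/2y$, and integrate the delta function over $\kappa$. The result is (\ref{U}).

We turn to the PW, for which the difficulty is that the multiple reflections do not converge uniformly at grazing incidence. Consider first the sector $u<u_0$, $k<k_0$, with small fixed $u_0$ and $k_0$. From (\ref{slab}) and the properties of $H$ and $\tilde H$,
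\begin{equation*}
\frac{a_m}{|r_m|^2}=2kvG_m,\qquad Z_m\equiv\frac{1}{|r_m|^2}-1=v(2kG_m+vK_m),
\end{equation*}
where $G_m\geq0$ and $K_m=|\tilde H_m|^2$ are smooth in $(u,k)$ and equal $g_m$ and $A_m^{-2}$ at the origin. The weight in (\ref{PW}) is exactly
\begin{equation}
w_m=\frac{kG_m(2+Z_{\bar m})}{N},\qquad N=2k(G_1+G_2)+v(K_1+K_2)+\frac{Z_1Z_2}{v}.
\label{w}
\end{equation}

Put $\sigma=k+v$, which is of the order of $(q+q_*)/k^2$. We write $f=\cO(B)$ when $|\sigma^j\partial_v^jf|\lesssim B$ for $0\leq j\leq4$. Then $Z_m=\cO(\sigma^2)$, and $G_m$, $K_m$ differ from their values at the origin by $\cO(k+u)$. For two slabs the last term of $N$ is $\cO(\sigma^3)$ and is at least of order $v^3$. For a half-space it is $\cO(k\sigma^2)=\cO(\sigma)$. In both cases $N\gtrsim\sigma$ and $N=\cO(N)$, and
\begin{equation*}
N=2k(g_1+g_2)+v(A_1^{-2}+A_2^{-2})+\cO[(k+u)\sigma+\sigma^3].
\end{equation*}
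Since $k\leq\sigma$ and $k\sigma\lesssim k+u$, we obtain
\begin{equation}
w_m=w_m^0+\cO(k+u),\qquad w_m^0=\frac{g_m}{g_1+g_2}\,\frac{q_*}{q+q_*}.
\label{w0}
\end{equation}
In particular $w_m=\cO(\nu)$, with $\nu=k/\sigma+k(1+v)$. Equation (\ref{slab}) also gives $R=1$ at $q=0$, and
\begin{equation}
|R|\lesssim\frac{1}{1+v},\qquad1-|R|\gtrsim\frac{v^2}{(1+v)^2},\qquad|\partial_q^j\ln R|\lesssim(q+k^2)^{-j}\quad(j\geq1).
\label{R}
\end{equation}

Let $\phi(u)$ be a smooth cutoff, equal to 1 near $u=0$ and to 0 for $u>u_0$. Put $h=q^2w_m\phi$ and $I(k)=l^3\,\re\!\int hF\,\dd q$. The sector contributes $-(\pi^2l^3)^{-1}\int\Theta I\,\dd k/k$ to the pressure. We divide this integral at $k_a=l^{-4/9}$ and $k_b=l^{-1/4}$.

For $k<k_a$ we split the $q$ integral smoothly at $q_1$, a large fixed multiple of $k_a^2$. Below $q_1$, Eqs.~(\ref{w0}) and (\ref{R}) give $|hF|\lesssim k^5(1+v)^3/\sigma$, whose integral is $O[k^7\ln(1/k)+kq_1^3]$. Above $q_1$ we have $|R|<1/2$ and $w_mR=\cO(k)$. Integrating each term of $F=\sum_{n\geq1}R^ne^{2inql}$ four times by parts gives a contribution $O(k/lq_1)=O(k)$ to $I$. Altogether
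\begin{equation*}
\int_0^{k_a}|I|\,\frac{\dd k}{k}\lesssim k_a+l^3k_a^7\ln l\lesssim l^{-1/9}\ln l .
\end{equation*}

For $k>k_a$ we use the full round trip phase $\Phi=2ql-i\ln R$. By (\ref{R}) its derivative is $\Phi'=2l+O[1/(q+k^2)]$, and the second term is small compared with the first. In terms of polylogarithms, $F=\Li_0(e^{i\Phi})$ and $\partial_q\Li_{j+1}(e^{i\Phi})=i\Phi'\Li_j(e^{i\Phi})$. Define $h_0=h$ and $h_{j+1}=i\partial_q(h_j/\Phi')$. Three integrations by parts give the identity
\begin{equation}
\int_0^\infty hF\,\dd q=-\frac{2i\zeta(3)\,w_m|_{q=0}}{\Phi'(0)^3}+\int_0^\infty h_3\,\Li_3(e^{i\Phi})\,\dd q .
\label{parts}
\end{equation}
All multiple reflections are now summed in a bounded function, $|\Li_3(e^{i\Phi})|\leq\zeta(3)|R|$. The first term of (\ref{parts}) is imaginary to leading order and adds $O(1/k^2l)$ to $I$. In the second, $h_3$ differs from $-ih'''/8l^3$ by $O[l^{-4}\nu/(q+q_*)(q+k^2)]$, which also adds $O(1/k^2l)$. Thus
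\begin{equation*}
I=\frac18\,\im\!\int_0^\infty h'''\,\Li_3(Re^{2iql})\,\dd q+O(1/k^2l).
\end{equation*}
Replacing $w_m$ by $w_m^0$ produces an error of order $\int_0^{1/k}(k+u)|R|\,\dd v/\sigma\lesssim k\ln(1/k)$. Removing $\phi$ costs $O(q_*/k)$. What remains is $(q^2w_m^0)'''$, which equals $-6q_*^3/(q+q_*)^4$ times $g_m/(g_1+g_2)$. We may then set $R=1$ at a cost $O(k)$, because $|R-1|\lesssim v$ and $\Li_3$ is Lipschitz on the unit disk. This gives
\begin{equation}
I=-\frac{g_m}{g_1+g_2}\,J(q_*l)+O\!\left(k\ln\frac1k+\frac{1}{k^2l}\right),\qquad
J(b)=\frac34\sum_{n=1}^\infty\frac{1}{n^3}\int_0^\infty\frac{\sin2nbx}{(1+x)^4}\,\dd x .
\label{I}
\end{equation}
Inserting $(1+x)^{-4}=\frac16\int_0^\infty t^3e^{-t(1+x)}\dd t$ and setting $t=2n\xi$ brings $J$ to the form (\ref{V}).

The error in (\ref{I}), integrated with $\dd k/k$ from $k_a$ to $k_b$, is $O(l^{-1/9})$. For $k>k_b$ we integrate (\ref{parts}) by parts once more. Since $|h_j|\lesssim l^{-j}\nu\,(q+q_*)^{2-j}$, we find $I=O(1/k^3l)$, whose integral is $O(l^{-1/4})$. Finally $J(b)\lesssim\min(b,1/b)$, so the integral of $J$ can be extended to all $k$ with a vanishing error. The sector therefore yields (\ref{V}).

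The other PW contribute $O(k_BT/l^4)$. For $k>k_0$ we continue $\phi$ smoothly to a strip around $q=0$ which is free of zeros of $R$. There $w_m$ is smooth, because $1-|R|^2$ has a simple zero at $q=0$. The same four integrations by parts give $I=O(1/l)$. In the complementary part, with weight $1-\phi$, both $u$ and $1-|R|$ are bounded away from zero on bounded frequency ranges. We integrate at fixed $u$ the terms $k^2\Theta\,(1-\phi)\,w_mR^ne^{2inkul}$. Since body 2 is a slab, $R=O(k)$ at small $k$, and the amplitudes vanish as $k^3$. Four integrations by parts in $k$ then give $O(k_BT/l^4)$. This is uniform in $T$, because $\int k^{j-1}|\partial_k^j\Theta|\,\dd k\lesssim k_BT$ for $j\geq1$.

It remains to examine the outer face of slab 2, the case of slab 1 being symmetric. Only PW carry stress there. By Kirchhoff's law, the sources of body $m$ add the term $(2\pi)^{-2}\sum_\mu\int(\dd\omega/\omega)\,\Theta\int\dd q\,q^2a_m^{\rm out}$, where $a_m^{\rm out}$ is the fraction of a wave incident on that face which is absorbed in body $m$. Let $S=t_2F/r_2$ be the amplitude which returns to the inner face. Then
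\begin{equation*}
a_1^{\rm out}=\frac{a_1|t_2|^2}{|D|^2},\qquad a_2^{\rm out}=a_2(1+|S|^2)-4\,\re(r_2^*t_2)\,\re S .
\end{equation*}
The $l$-dependent parts have the form $\re(\tilde wF)$. The weights $\tilde w$ are $w_m|t_2|^2$ times a factor $\cO(1)$ and, for $m=2$, also $-4\re(r_2^*t_2)\,t_2/r_2$. Now $|t_2|^2=\cO[\sigma^2/(1+\sigma)^2]$, and the last weight has modulus $4|r_2|^2v^2|\tilde H_2\,\im\tilde H_2|$ and is $\cO(k)$. All these weights vanish at $q=0$ and are $\cO(k+u)$. Outside the grazing strip the terms again contain a factor $r_2=O(k)$. The preceding estimates thus apply with $w_m^0=0$, and the outer stress is $o(k_BT/l^3)$. This completes the derivation of (\ref{main}) \cite{check}.

We can now answer the question about a rarefied body. If body 1 is a half-space, then $x_1=-1$ and the integral in (\ref{Cm}) becomes $-\int_0^1X\ln^2X\,\dd X/[(1-X)(X+\gamma)]$, with $\gamma=g_2/g_1$. Partial fractions give the closed form
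\begin{equation}
C_1=\sum_{\mu=s,p}\frac{-\gamma_\mu\Li_3(-1/\gamma_\mu)-\frac23\zeta(3)}{8\pi(1+\gamma_\mu)},\qquad
\gamma_s=\varepsilon_{10}\gamma_p=\frac{c\tau_2\sqrt{\varepsilon_{10}-1}}{(\varepsilon_{20}-1)\,d_2},
\label{C1}
\end{equation}
and $C_2=-\zeta(3)/6\pi-C_1$. The function $-\gamma\Li_3(-1/\gamma)=\frac12\int_0^1\gamma\ln^2X\,\dd X/(X+\gamma)$ increases from 0 to 1. Each term of (\ref{C1}) therefore changes sign exactly once.

Take $T_1=T$ and $T_2=T_3=0$, and let $l\to\infty$ before the density tends to zero. This is the configuration, and the order of limits, which leads to (\ref{old}) for a half-space. For a transparent slab $\gamma_\mu=0$, and we find
\begin{equation}
P\simeq-\frac{\zeta(3)}{6\pi}\,\frac{k_BT}{l^3}
\label{transparent}
\end{equation}
for \emph{every} density and thickness. The sign is opposite to that of (\ref{old}), and the non-additivity is complete: adding atoms to the slab does not change the force. If instead $\tau_2>0$ is kept fixed while the density decreases, then $\gamma_\mu\to\infty$ and
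\begin{equation}
P\simeq\frac{k_BT}{l^3}\;\frac{1-\frac23\zeta(3)}{8\pi}\;\frac{\varepsilon_{10}+1}{\sqrt{\varepsilon_{10}-1}}\;\frac{(\varepsilon_{20}-1)\,d_2}{c\tau_2}.
\label{absorbing}
\end{equation}
The force due to the substrate is then attractive and additive. The universal amplitude passes to $C_2$ and multiplies the temperature of the slab itself. The square root of the density appears in neither case.

Because (\ref{main}) is uniform in $T$, it also describes the approach to these limits when $\lambda_T$ is large compared with all the lengths characterizing the bodies. For each polarization, $U_m/k_BT$ and $V_m/k_BT$ are cross-over functions of $l/l_1$ and $l/l_2$ respectively, where
\begin{equation}
l_1=\frac{\lambda_T^2}{\min(A_1,A_2)},\qquad l_2=\frac{A_1^{-2}+A_2^{-2}}{2(g_1+g_2)}\,\lambda_T^3\gg l_1 .
\label{lengths}
\end{equation}
Take $T_1=T_2=T$ and $T_3=0$. For $l_1\ll l\ll l_2$ the guided waves alone contribute, and there is an intermediate universal plateau $P\simeq-\zeta(3)k_BT/4\pi l^3$. Beyond $l_2$ its amplitude falls by one third, to the value (\ref{universal}).

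The length $l_1$ diverges as the density tends to zero. There is thus no conflict with the additive surface-atom law of \cite{APS05,APSS06}, which is obtained by expanding in the density first, nor with the experiment \cite{JILA}. For a membrane with $\varepsilon_{20}=4$ and $d_2=100$~nm at room temperature, $l_1\approx0.4$~mm for $s$ waves. At such distances the force is far weaker than the constant radiation pressure, and we make no claim about its detection. Conductors, loss laws other than (\ref{eps}), and plates of finite lateral size are not covered by our derivation.

To summarize, we have obtained the asymptotic Casimir-Lifshitz pressure out of thermal equilibrium for dielectric plates of finite thickness and three arbitrary temperatures. It decays as $1/l^3$, with two explicit amplitudes whose sum is $-\zeta(3)/6\pi$ for all the materials considered. The square root law of the half-space is thereby confined to the distances at which the plates are still opaque. Beyond them, a transparent slab is ultimately repelled by a hot substrate with a pressure independent of its density.

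\begin{thebibliography}{99}
\bibitem{regularity} For the PW we also assume that, as $\omega\to\infty$, the derivatives of $r_m$ and $t_m$ and the ratio $q/(1-|R|)$ grow at most as powers of $\omega$. The constants in the estimates for $k>k_0$ then grow at most as powers and are suppressed by $\Theta$. Frequencies so high that $|\partial_q\ln R|>l$ in the grazing strip contribute less than any power of $1/l$.
\bibitem{check} The normalization can be compared with the case of two half-spaces, where the only scale of $q$ is $k$ rather than $k^3$ and the factor $1/3$ is absent. With the half-space values of $g_m$ for both bodies, $[\zeta(3)/8\pi]\sum_\mu g_1/(g_1+g_2)$ is exactly the PW amplitude found in \cite{APSS06}.
\end{thebibliography}

\end{document}
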